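\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,bbm}
\usepackage[all,cmtip]{xy}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\HMW}{H\widetilde{\mathbb{Z}}}
\newcommand{\HM}{H_{\mu}\mathbb{Z}}
\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem, which describes the MW-motivic cohomology of a quasi-split Milnor-Witt motive as a fiber product over its motivic Bockstein cohomology. The Steenrod square is identified by connectivity alone: there is only one nonzero stable operation of bidegree \((2,1)\) from integral motivic cohomology to the cohomology of mod \(2\) Milnor K-theory. The quasi-splitting serves only to check two conditions, under which the description holds for any pointed simplicial sheaf.
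\end{abstract}

\title{A Short Proof of the Structure Theorem for Quasi-Split Milnor-Witt Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
We fix an infinite perfect field \(F\) of characteristic different from \(2\), and write \(Sm/F\) for the category of smooth separated \(F\)-schemes. Motives are taken over \(F\) with integral coefficients.

The category \(\widetilde{DM}\) of Milnor-Witt motives (MW-motives) of \cite{BCDFO} lies between the motivic stable homotopy category \(\SH\) and Voevodsky's category \(DM\). Yang found that the MW-motives of projective spaces \cite{Y1}, Grassmannians and complete flags \cite{Y2} are made of two blocks, the unit \(\Z\) and the cone \(\Z/\eta\) of the Hopf element. The central theorem of \cite{Y2} describes the cohomology of motives of this kind. Our purpose is to give a simpler proof of it.

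Following Yang, an MW-motive \emph{quasi-splits} if it is isomorphic to a finite sum of objects \(\Z(q)[p]\) and \(\Z/\eta(q)[p]\), and \emph{splits} if these can be taken with \(p=2q\). Let \(H_M\) and \(H_{MW}\) denote integral motivic and MW-motivic cohomology, and let \(H^{p,q}_{\eta}\) be the image of \(H^{p,q}_{MW}\) in \(H^{p,q}_{MW}[\eta^{-1}]\). Multiplication by \(\eta\) embeds \(H_{\eta}^{p+1,q+1}\) in \(H_{\eta}^{p,q}\).

Let \(\tau\in H^{0,1}_M(F,\Z/2)\) be the Bott element, \(\pi\) the reduction modulo \(2\), and \(\iota\) the map from mod \(2\) motivic cohomology to the cone of \(\tau\). On cohomology, the kernel of \(\iota\) consists of the multiples of \(\tau\). The \emph{motivic Bockstein cohomology} of a pointed simplicial sheaf \(A\) is
\[E^{p,q}(A)=\frac{\{u\in H^{p,q}_M(A,\Z/2)\mid \iota Sq^2(u)=0\}}{Sq^2H_M^{p-2,q-1}(A,\Z/2)+\tau H_M^{p,q-1}(A,\Z/2)}.\]
For a line bundle \(\sL\) on \(X\in Sm/F\), the groups \(H_{MW}^{p,q}(X,\Z,\sL)\), \(H_{\eta}^{p,q}(X,\sL)\) and \(E^{p,q}(X,\sL)\) are those of the Thom space \(Th(\sL)\) in bidegree \((p+2,q+1)\). The Thom isomorphism carries \(Sq^2\) on \(Th(\sL)\) to an operation \(Sq^2_{\sL}\) on \(H_M^{*,*}(X,\Z/2)\). Finally, \(\bW\) is the Witt sheaf and \(\bI\) its fundamental ideal. Here is Yang's result \cite[Theorem 1.1]{Y2}.

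\begin{theorem}\label{main}
Let \(\sL\) be a line bundle on \(X\in Sm/F\) such that \(Th(\sL)\) quasi-splits in \(\widetilde{DM}\), and let \(p,q\in\Z\).
\begin{enumerate}
\item A natural map \(\Delta:H^{p,q}_{\eta}(X,\sL)\to E^{p,q}(X,\sL)\) induces an isomorphism of \(\Z/2\)-vector spaces
\[\delta:H^{p,q}_{\eta}(X,\sL)/H^{p+1,q+1}_{\eta}(X,\sL)\cong E^{p,q}(X,\sL).\]
\item The following square is Cartesian, the kernel being taken in \(H_M^{p,q}(X,\Z)\):
\[\xymatrix{H^{p,q}_{MW}(X,\Z,\sL)\ar[r]\ar[d]&Ker(\iota\circ Sq^2_{\sL}\circ\pi)_{p,q}\ar[d]\\H^{p,q}_{\eta}(X,\sL)\ar[r]^{\Delta}&E^{p,q}(X,\sL).}\]
If \(Th(\sL)\) splits, then for every \(n\) we also have
\[H^n(X,\bW(\sL))\otimes_{\bW(F)}\Z/2\cong E^{2n,n}(X,\sL),\]
\[\widetilde{CH}^n(X,\sL)\cong\bI(F)\cdot H^n(X,\bW(\sL))\oplus Ker(Sq^2_{\sL}\circ\pi)_n.\]
\end{enumerate}
\end{theorem}

The difficulty is that the hypothesis lives in \(\widetilde{DM}\), whereas \(Sq^2\) is defined in \(\SH\). Nothing in its definition makes \(Sq^2\) respect a decomposition of MW-motives. Yang overcomes this in \cite[Proposition 2.3]{Y2} by computing a boundary map of Witt motivic cohomology. He writes it as \(c\,Sq^1+c'Sq^2\) using the structure of the motivic Steenrod algebra, takes \(c'=1\) from \cite{Y1}, and obtains \(c=0\) from a computation on \(B\mu_2\) based on the decomposition of the MW-motive of \(\mathbb{P}^{\infty}\). The theorem is then checked on the two blocks, after their cohomology has been computed in all bidegrees \cite[Propositions 2.2, 2.12, 2.13]{Y2}.

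We replace these computations by the following statement (see Proposition \ref{key}). Here \(\HM\) is the motivic cohomology spectrum and \(\bk\) is the homotopy module \(K^M_*/2\).
\begin{proposition}
There is exactly one nonzero morphism \(\HM\to\Sigma^{2,1}\bk\) in \(\SH\).
\end{proposition}
The reason is that the MW-motivic cohomology spectrum differs from the sphere spectrum by a \(2\)-connective object, so it has no nonzero map to \(\Sigma^{2,1}\bk\). It follows that on integral classes \(Sq^2\) modulo \(\tau\) has to be the Bockstein map of the sheaves \(\bI^q\). Theorem \ref{main} is then obtained by pasting two Cartesian squares, under hypotheses weaker than quasi-splitting (see Theorem \ref{general}).

The closest earlier work after \cite{Y2} is that of Fasel and Yang \cite{FY}. They derive Cartesian squares of this type from the exact couple of \(\eta\) when its torsion is killed by \(\eta\) \cite[\S 2.1]{FY}, and they observe that mod \(2\) classes of Tate motives are integral modulo \(\tau\) \cite[\S 2.3]{FY}. We use both ideas, with proofs. In bidegrees \((2n,n)\), the use of such squares goes back to Hornbostel and Wendt \cite{HW,W}. However, \cite{FY} takes the identification of the Steenrod square from \cite{Y1,Y2}, so that route still contains the computation described above. The link between \(Sq^2\) and Bockstein maps is itself well known: see \cite{T} for Chow groups, and \cite[\S 6]{BH} and \cite[\S 3]{KW} for related calculations with spectra. Our contribution is its proof by connectivity, and the resulting short path to Theorem \ref{main}.

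We use no result of \cite{Y1}, \cite{Y2} or \cite{FY}. We do use the foundational theorems of Morel, Voevodsky and Bachmann listed in Section \ref{steenrod}, on which those papers also rest. The decompositions of Grassmannian and flag bundles, which are the applications in \cite{Y2}, are not treated here.

The notation used most often is collected below.
\[\begin{array}{c|c}
\one&\textrm{The sphere spectrum}\\
\Sigma^{p,q}&\mathbb{G}_m^{\wedge q}[p-q]\wedge-\\
{[-,-]}&Hom_{\SH}(-,-)\\
C(f)&\textrm{The cone of }f\\
f_0&\textrm{The effective cover}\\
\HMW,\ \HM&\textrm{The spectra representing }H_{MW},\ H_M\\
K^{MW},\ K^M,\ K^W,\ \bk&\textrm{The homotopy modules }K_*^{MW},\ K_*^M,\ \bI^*,\ K_*^M/2\\
H_{\bI}^{p,q}(A),\ H_{\bk}^{p,q}(A)&[A,\Sigma^{p,q}K^W],\ [A,\Sigma^{p,q}\bk]
\end{array}\]

\section{The Steenrod Square Modulo \(\tau\)}\label{steenrod}
This section compares \(Sq^2\) with a Bockstein map. We give \(\SH\) its homotopy \(t\)-structure \cite{Mo1}, whose heart is the category of homotopy modules and for which \(\Sigma^{1,1}\) is \(t\)-exact. For a homotopy module \(M\) we have
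\begin{equation}\label{point}
[\one,\Sigma^{p,q}M]=\begin{cases}M_q(F)&p=q,\\0&p\neq q.\end{cases}
\end{equation}
Homotopy Cartesian squares are formed in the underlying stable \(\infty\)-category. We need four published results.

\smallskip
\textbf{(A)} (\cite{Mo1}, \cite[Th\'eor\`eme 5.3]{Mo2}, \cite{OVV}.) The sphere is connective with \(\underline{\pi}_0(\one)=K^{MW}\). The homotopy module \(K^W=\bI^*\), where \(\bI^q=\bW\) for \(q\leq0\), is a quotient of \(K^{MW}\), and \(\eta\) acts on it by the inclusions \(\bI^{q+1}\subseteq\bI^q\). We have \(K^{MW}=K^M\times_{\bk}K^W\) in the heart, and a distinguished triangle
\begin{equation}\label{bock}
\Sigma^{1,1}K^W\xrightarrow{\eta}K^W\xrightarrow{\rho}\bk\xrightarrow{\beta}\Sigma^{2,1}K^W.
\end{equation}
We put \(d=\rho\beta:\bk\to\Sigma^{2,1}\bk\), so that \(d^2=0\).

\smallskip
\textbf{(B)} (\cite{V2}.) For every field \(L\supseteq F\) we have \(H_M^{*,*}(L,\Z/2)=(K^M_*(L)/2)[\tau]\). Equivalently, the cone of \(\tau:\Sigma^{0,-1}\HM/2\to\HM/2\) is \(\bk\), and \(\iota:\HM/2\to\bk\) is the truncation to \(\underline{\pi}_0\). We put \(r=\iota\pi:\HM\to\bk\).

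\smallskip
\textbf{(C)} (\cite[Chapters 3 and 7]{BCDFO}, \cite[Proposition 4, Lemma 12, Theorem 17]{B}.) The functors \(\SH\to\widetilde{DM}\to DM\) are exact and monoidal, have right adjoints, and the composite kills \(\eta\). The spectra representing \(H_{MW}\) and \(H_M\) are \(\HMW=f_0K^{MW}\) and \(\HM=f_0K^M\), and the exact functor \(f_0\) preserves \(\SH_{\geq0}\). The natural map \(\gamma:\HMW\to\HM\) is the projection \(K^{MW}\to K^M\) on \(\underline{\pi}_0\) and an isomorphism on all other homotopy modules. Moreover \(H_{MW}^{2n,n}(X,\Z,\sL)=\widetilde{CH}^n(X,\sL)\).

\smallskip
\textbf{(D)} (\cite[\S 9]{V1}, \cite{HKO}.) The operation \(Sq^2\) is induced by a morphism \(\HM/2\to\Sigma^{2,1}\HM/2\). It squares classes of bidegree \((2,1)\), it kills \(\tau\) by instability, and
\[Sq^2(uv)=Sq^2(u)v+uSq^2(v)+\tau Sq^1(u)Sq^1(v).\]
In particular it sends multiples of \(\tau\) to multiples of \(\tau\).

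\smallskip
The statements (A)--(C) do not mention \(Sq^2\). Some form of (C) is unavoidable, since for \(X=Spec(F)\) and \(p\neq q\), Theorem \ref{main} says that \(H_{MW}^{p,q}(F)=H_M^{p,q}(F)\).

\begin{lemma}\label{square}
Let \(w\) be the composite \(\HMW\to K^{MW}\to K^W\). The square
\[\xymatrix{\HMW\ar[r]^{\gamma}\ar[d]_w&\HM\ar[d]^r\\K^W\ar[r]^{\rho}&\bk}\]
is homotopy Cartesian. Hence there is a distinguished triangle
\begin{equation}\label{tri}
\HMW\xrightarrow{\gamma}\HM\xrightarrow{\beta r}\Sigma^{2,1}K^W\longrightarrow\HMW[1].
\end{equation}
\end{lemma}
\begin{proof}
Insert the row \(K^{MW}\to K^M\) in the middle. In the upper square, the fibers of the vertical maps are \(\HMW_{\geq1}\) and \(\HM_{\geq1}\), which \(\gamma\) identifies by (C). The lower square is a pullback in the heart by (A), and \(\rho\) is an epimorphism. So both squares are homotopy Cartesian. Then \(C(\gamma)=C(\rho)\), and \eqref{tri} follows from \eqref{bock}.
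\end{proof}

\begin{proposition}\label{key}
We have \([\HMW,\Sigma^{2,1}\bk]=0\) and \([\HM,\Sigma^{2,1}\bk]=\Z/2\). The nonzero element of the latter group is
\[\iota\circ Sq^2\circ\pi=d\circ r.\]
\end{proposition}
\begin{proof}
Apply \(f_0\) to the triangle \(\one_{\geq1}\to\one\to K^{MW}\). Since \(\one\) is effective, we get a triangle
\[\one\longrightarrow\HMW\longrightarrow f_0(\one_{\geq1})[1].\]
The last term lies in \(\SH_{\geq2}\), so it has no nonzero map to \(\Sigma^{2,1}\bk\in\SH_{\leq1}\). Neither has \(\one\), by \eqref{point}. Thus \([\HMW,\Sigma^{2,1}\bk]=0\).

By \eqref{tri}, every map \(\HM\to\Sigma^{2,1}\bk\) therefore has the form \(\Sigma^{2,1}g\circ\beta r\) with \(g:K^W\to\bk\). As \(K^W\) is a quotient of \(\underline{\pi}_0(\one)\), we have
\[[K^W,\bk]\subseteq[\one,\bk]=\Z/2.\]
So \(g\) is \(0\) or \(\rho\), and our map is \(0\) or \(dr\).

It remains to see that \(\iota Sq^2\pi\neq0\). If \(c\) is the class of a line in \(\mathbb{P}^2\), then \(Sq^2\pi(c)=\pi(c^2)\neq0\). This is not a multiple of \(\tau\), because \(H_M^{4,1}(\mathbb{P}^2,\Z/2)=0\).
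\end{proof}

\section{Cohomology of Quasi-Split Milnor-Witt Motives}
We now prove Theorem \ref{main}. Cohomology groups are regarded as bigraded modules over \(\Z[\eta]\), with \(\eta\) of bidegree \((-1,-1)\). \emph{Torsion} means annihilated by a power of \(\eta\), so \(H_{\eta}^{*,*}\) is \(H_{MW}^{*,*}\) modulo torsion.

\begin{definition}
We consider two conditions on a spectrum \(A\in\SH\).
\begin{enumerate}
\item[(S)] The map \(r:H_M^{*,*}(A)\to H_{\bk}^{*,*}(A)\) is surjective.
\item[(T)] The torsion of \(H_{MW}^{*,*}(A)\) is killed by \(\eta\).
\end{enumerate}
\end{definition}

\begin{lemma}\label{MV}
Suppose that \(A\) satisfies (S). Then
\[(w,\gamma):H_{MW}^{*,*}(A)\longrightarrow H_{\bI}^{*,*}(A)\times_{H_{\bk}^{*,*}(A)}H_M^{*,*}(A)\]
is bijective, and \(w\) identifies \(H_{\eta}^{*,*}(A)\) with \(H_{\bI}^{*,*}(A)\) modulo torsion. Condition (T) holds if and only if the torsion of \(H_{\bI}^{*,*}(A)\) is killed by \(\eta\).
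\end{lemma}
\begin{proof}
By (S), the Mayer-Vietoris sequence of Lemma \ref{square} breaks into short exact sequences. This gives the bijection, and shows that \(w\) is surjective. Since \(\eta\) acts by zero on \(H_M^{*,*}(A)\), for each \(m\geq1\) we have \(\eta^mx=0\) if and only if \(\eta^mw(x)=0\). The other assertions follow.
\end{proof}

\begin{proposition}\label{split}
If the MW-motive of \(A\) quasi-splits, then \(A\) satisfies (S) and (T). Moreover \(H_{\eta}^{*,*}(C(\eta))=0\), while \(H_{\eta}^{p,q}(\one)\) is \(\bI^q(F)\) for \(p=q\) and zero otherwise.
\end{proposition}
\begin{proof}
The maps \(\pi\) and \(\tau\) come from morphisms in \(DM\), hence so does \(r\). By adjunction, (S) depends only on the image of \(A\) in \(DM\). This image is a finite sum of objects \(\Z(q)[p]\), so we may take \(A=\one\). By \eqref{point} the target of \(r\) then vanishes for \(p\neq q\), and for \(p=q\) the map is the surjection \(K^M_q(F)\to K^M_q(F)/2\). This proves (S), in particular for \(\one\) and \(C(\eta)\).

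Condition (T) depends only on the MW-motive of \(A\), and is preserved by sums, twists and shifts. So it suffices to treat \(\one\) and \(C(\eta)\), and by Lemma \ref{MV} we may work with \(H_{\bI}\). By \eqref{point} we have \(H_{\bI}^{*,*}(\one)=\bigoplus_q\bI^q(F)\), with \(\bI^q(F)\) in bidegree \((q,q)\), and \(\eta\) is injective on this module. Hence \(H_{\bI}^{*,*}(C(\eta))\) is a shift of the cokernel of \(\eta\) on \(H_{\bI}^{*,*}(\one)\), and is killed by \(\eta\). This gives (T) and, by Lemma \ref{MV}, the values of \(H_{\eta}\).
\end{proof}

\begin{lemma}\label{E}
Let \(A\) be a pointed simplicial sheaf satisfying (S). Then \(\iota\) identifies \(E^{*,*}(A)\) with the cohomology \(Ker(d)/Im(d)\) of \(H_{\bk}^{*,*}(A)\).
\end{lemma}
\begin{proof}
By (S), the map \(\iota\) is surjective, and every mod \(2\) class can be written as \(u=\pi(x)+\tau v\). By (D) and Proposition \ref{key},
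\[\iota Sq^2(u)=\iota Sq^2\pi(x)=dr(x)=d\iota(u).\]
So the numerator and the denominator of \(E^{*,*}(A)\) are \(\iota^{-1}Ker(d)\) and \(\iota^{-1}Im(d)\), respectively.
\end{proof}

\begin{theorem}\label{general}
Let \(A\) be a pointed simplicial sheaf satisfying (S) and (T). The rule \([x]\mapsto[\pi\gamma(x)]\), for \(x\in H_{MW}^{p,q}(A)\), defines a surjection \(\Delta:H_{\eta}^{p,q}(A)\to E^{p,q}(A)\) with kernel \(H_{\eta}^{p+1,q+1}(A)\), and
\[H_{MW}^{p,q}(A)\cong H_{\eta}^{p,q}(A)\times_{E^{p,q}(A)}Ker(\iota\circ Sq^2\circ\pi)_{p,q}.\]
\end{theorem}
\begin{proof}
Put \(N=H_{\bI}^{*,*}(A)\) and let \(N_t\) be its torsion. The triangle \eqref{bock} gives an exact sequence
\[N\xrightarrow{\eta}N\xrightarrow{\rho}H_{\bk}^{*,*}(A)\xrightarrow{\beta}N\xrightarrow{\eta}N.\]
By (T) and Lemma \ref{MV}, we have \(N_t=Ker(\eta)=Im(\beta)\). If \(\eta y\) is torsion then so is \(y\), whence \(\eta y=0\). Thus \(N_t\cap\eta N=0\), which says that \(\rho\) is injective on \(N_t\). Since \(d=\rho\beta\), we obtain
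\begin{equation}\label{kerim}
\rho:N_t\xrightarrow{\cong}Im(d),\qquad Ker(d)=Ker(\beta)=\rho(N).
\end{equation}
So there is a commutative diagram, in which \(\Delta\) is induced by \(\rho\):
\[\xymatrix{H_{MW}^{*,*}(A)\ar[r]^{\gamma}\ar[d]_w&Ker(dr)\ar[d]^r\\N\ar[r]^{\rho}\ar[d]&Ker(d)\ar[d]\\N/N_t\ar[r]^-{\Delta}&Ker(d)/Im(d).}\]
The upper square is Cartesian by Lemma \ref{MV}. The lower square is Cartesian because its vertical maps are surjective and \(\rho\) identifies their kernels. Hence the outer square is Cartesian. By \eqref{kerim}, the map \(\Delta\) is surjective and its kernel is \((\eta N+N_t)/N_t=\eta(N/N_t)\).

Finally, \(N/N_t=H_{\eta}^{*,*}(A)\) by Lemma \ref{MV}, \(Ker(d)/Im(d)=E^{*,*}(A)\) by Lemma \ref{E}, and \(dr=\iota Sq^2\pi\) by Proposition \ref{key}. The formula for \(\Delta\) expresses the commutativity of the outer square.
\end{proof}

The formula shows that \(\Delta\) is natural in \(A\). It is even natural for all morphisms of the associated MW-motives. Indeed these act on \(H_{MW}\), \(H_M\) and \(H_{\bk}\) compatibly with \(\gamma\), \(r\) and \(\eta\), and by \eqref{kerim} the groups \(Ker(d)\) and \(Im(d)\) are the images under \(r\gamma\) of \(H_{MW}^{*,*}(A)\) and of its torsion.

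\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) and the Cartesian square follow from Proposition \ref{split} and Theorem \ref{general}, applied to \(A=Th(\sL)\) in bidegree \((p+2,q+1)\).

For the remaining formulas, purity for the Rost-Schmid complex \cite[Chapter 5]{Mo3} gives
\[H_{\bI}^{p+2,q+1}(Th(\sL))=H_X^{p-q+1}(\sL,\bI^{q+1})=H^{p-q}(X,\bI^q(\sL)).\]
As \(\bI^q=\bW\) for \(q\leq0\), Lemma \ref{MV} yields
\[H^n(X,\bW(\sL))=\bigcup_{j\in\Z}H_{\eta}^{2n+j,n+j}(X,\sL).\]
Now suppose that \(Th(\sL)\) splits, and let \(m\) be the number of its summands \(\Z(n+1)[2n+2]\). By Proposition \ref{split} no other summand contributes to these groups, and \(H_{\eta}^{2n+j,n+j}(X,\sL)=\bI^j(F)^{\oplus m}\). All identifications are linear over \(End(\one)=\mathbf{GW}(F)\). Therefore
\[H_{\eta}^{2n,n}(X,\sL)=H^n(X,\bW(\sL)),\qquad H_{\eta}^{2n+1,n+1}(X,\sL)=\bI(F)\cdot H^n(X,\bW(\sL)),\]
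and (1) becomes the formula for \(E^{2n,n}(X,\sL)\).

Since \(H_M^{2n+2,n}(X,\Z/2)=0\), the map \(\iota\) is injective in bidegree \((2n+2,n+1)\). In the Cartesian square, the top arrow is surjective and has the same kernel as \(\Delta\). So we have an exact sequence
\[0\longrightarrow\bI(F)\cdot H^n(X,\bW(\sL))\longrightarrow\widetilde{CH}^n(X,\sL)\longrightarrow Ker(Sq^2_{\sL}\circ\pi)_n\longrightarrow0.\]
The image of \(Th(\sL)\) in \(DM\) is a finite sum of objects \(\Z(i)[2i]\), so \(CH^n(X)\) is a free abelian group. Its subgroup \(Ker(Sq^2_{\sL}\circ\pi)_n\) is then free, and the sequence splits.
\end{proof}

\begin{remark}
Condition (T) cannot be weakened. If the fiber product formula of Theorem \ref{general} holds in all bidegrees, then \(H_{MW}^{*,*}(A)\) embeds in \(H_{\eta}^{*,*}(A)\oplus H_M^{*,*}(A)\). For a torsion class \(x\), both components of \(\eta x\) vanish, so \(\eta x=0\).

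On the other hand, (S) and (T) pass to direct summands and to arbitrary direct sums of MW-motives. For (T), note that it is equivalent to \(Ker(\eta^2)=Ker(\eta)\), which is stable under products. So Theorem \ref{general} also covers retracts of infinite sums of the blocks \(\Z(q)[p]\) and \(\Z/\eta(q)[p]\).
\end{remark}

\end{document}
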